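\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\opt}{{\sf opt}}
\newcommand{\frm}[1]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}#1\end{minipage}}\end{center}}

\begin{document}

\title{Minimum Number of Steiner Points: a PTAS in the Plane and Nearly Tight Ratios in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In {\sf Steiner Tree with Minimum Number of Steiner Points} ({\sf ST-MSP}) one adds as few
points as possible to a set of terminals in a normed space, so that the unit-disk graph
becomes connected. Let $\Delta$ be the largest size of a subset of the unit ball with all
pairwise distances above $1$. Cohen and Nutov obtained ratio $1+\ln(\Delta-1)+\epsilon$ for
{\sf ST-MSP}, and ratio $\Delta$ for its generalization to connectivity requirements in
$\{0,1,2\}$. For {\sf ST-MSP} in the Euclidean plane the best ratio so far was $2.277$,
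due to Calinescu and Wang.
We give a polynomial time approximation scheme for {\sf ST-MSP} in normed planes.
In every normed space of dimension at least $3$ we show that, unless P=NP, there is no such
scheme and no ratio below $\ln\Delta-O(\ln\ln\Delta)$.
We nearly match this bound for requirements in $\{0,1,2\}$ with ratio $\ln\Delta+25$,
and for requirements in $\{0,1\}$ with ratio $\ln(\Delta-1)+4$.
\end{abstract}

\section{Introduction}

\subsection{Problems considered}

Two wireless devices communicate directly only if they are close to each other.
A network that is disconnected, or too fragile, can be repaired by placing relays,
and one wants to use few of them.
We fix a finite dimensional normed space $M$ and write $d(x,y)=\|x-y\|$.

\begin{definition}
The {\em unit-disk graph} $U[V]$ of a finite multiset $V$ of points joins two members of $V$
when their distance is at most $1$. The parameter $\Delta$ is the largest size of a subset
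of the unit ball in which all pairwise distances exceed $1$.
\end{definition}

\frm{{\sf Survivable Network with Minimum Number of Steiner Points} ({\sf SN-MSP})\\
{\em Instance:} Terminals $R\subseteq M$, unstable terminals $B\subseteq R$, and a
requirement $r_{uv}$ for each pair of terminals.\\
{\em Objective:} Find a smallest multiset $S$ of points such that, for all $u,v\in R$,
$U[R\cup S]$ has $r_{uv}$ paths from $u$ to $v$, no two of which share an edge or an inner
node in $B\cup S$.}

The cases $r\equiv1$, $r_{uv}\in\{0,1\}$, and $r_{uv}\in\{0,1,2\}$ are called
{\sf ST-MSP} (Steiner tree), {\sf SF-MSP} (Steiner forest), and {\sf $\{0,1,2\}$-SN-MSP}.
We denote the optimum by $\opt$, and assume that $\opt\ge1$.

Terminals have rational coordinates. Our algorithms need some access to the norm.
Call it {\em effective} if two tasks take polynomial time: comparing the norm of a rational
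vector with a rational number, and solving a system of a constant number of constraints
$d(x,y)\le1$, where $x,y$ are terminals or unknown points.
Every norm whose unit ball is semialgebraic over $\mathbb{Q}$ is effective; this includes
$\ell_p$ for rational $p$ and for $p=\infty$.
We do not require distances to be polynomially bounded. Equally spaced points on a segment,
called {\em beads}, are reported by giving the segment and their number.
Note that $\lceil\lambda\rceil-1$ beads connect the ends of a segment of length $\lambda>0$.

\subsection{Previous work and our results}

Lin and Xue \cite{LX} showed that {\sf ST-MSP} is NP-hard in the Euclidean plane, where
$\Delta=5$, and gave ratio $5$. This was lowered to $4$ \cite{Chen,MZ}, to $3$ \cite{Chen},
and to $2.5$ \cite{Cheng}. Cohen and Nutov \cite{CN} proved ratio
$1+\ln(\Delta-1)+\epsilon$ in normed spaces, which is about $2.386$ in the plane, and
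Calinescu and Wang \cite{CW} reached $2.277$ in the plane.

Approximation schemes were known for related problems. Chen et al.\ \cite{Chen} gave one for
a restricted class of instances, when the terminals are counted in the objective.
Kisfaludi-Bak and Marx \cite{KM} gave one for unweighted {\sf Steiner Tree} in unit-disk
graphs, where the terminals again contribute to the cost. An error of $\epsilon|R|$ is too
large for us, since $\opt$ may be much smaller than $|R|$.
Efrat et al.\ \cite{EFMPS} gave a scheme for the model in which terminals do not forward
messages. When they do, and the range of the relays is part of the input, the same paper
shows that there is no PTAS unless P=NP. Our main result is the following.

\begin{theorem}\label{t:ptas}
{\sf ST-MSP} admits a PTAS in every plane with an effective norm.
In the Euclidean plane, ratio $1+\epsilon$ is achieved with $2^{2^{O(1/\epsilon)}}$ times a
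fixed polynomial number of operations.
\end{theorem}

For {\sf $\{0,1,2\}$-SN-MSP}, and already for {\sf SF-MSP}, the best ratio that we know of
is $\Delta$ \cite{CN}; see \cite{KKS,Cal} for the case $r\equiv2$.
We make the dependence on $\Delta$ logarithmic.

\begin{theorem}\label{t:log}
For every effective norm, {\sf $\{0,1,2\}$-SN-MSP} admits approximation ratio
$\ln\Delta+25$, and {\sf SF-MSP} admits ratio $\ln(\Delta-1)+4$.
\end{theorem}

The next theorem shows that Theorem~\ref{t:ptas} does not extend beyond the plane, and that
the term $\ln\Delta$ in Theorem~\ref{t:log} and in the {\sf ST-MSP} ratio of \cite{CN} is
necessary.

\begin{theorem}\label{t:hard}
In every normed space of dimension at least $3$, {\sf ST-MSP} is at least as hard to
approximate as {\sf Set Cover} with sets of size at most $\Delta-1$, even if distances are
polynomially bounded. Hence, unless P=NP, it has no ratio below
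$\max\{100/99,\ \ln\Delta-C\ln\ln\Delta\}$, where $C$ is an absolute constant.
\end{theorem}

Sections \ref{s:ptas}, \ref{s:log}, and \ref{s:hard} contain the three proofs, and can be
read independently.

\section{Proof of Theorem~\ref{t:ptas}}\label{s:ptas}

Let $0<\epsilon\le1$ and $n=|R|$. We may assume that the terminals are distinct points.

\begin{definition}
A {\em $t$-cluster} is a connected component of the graph on $R$ that joins terminals at
distance at most $t$. Its {\em drawing} is the union of its terminals and of the segments of
length at most $t$ between them. A {\em blob} is a $1$-cluster.
\end{definition}

The word blob is borrowed from \cite{EFMPS}. We use two elementary properties.
\begin{itemize}
\item[(A)] A ball of radius $t$ contains at most $(2t+1)^2$ points with pairwise distances at
least $1$, by comparing areas. So it meets at most $(2t+1)^2$ blobs.
\item[(B)] Distinct $t$-clusters have disjoint drawings. Indeed, if (possibly degenerate)
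segments $ab$ and $a'b'$ of length at most $t$ meet, then $d(a,a')+d(b,b')\le2t$.
\end{itemize}
Let $m$ be the number of blobs. Each blob has a neighbor in an optimal solution, so
$m\le9\,\opt$ by (A).

We will split the instance into a local problem and a global one. Both depend on an integer
$L\ge1$. Put
$$\ell=2L,\qquad q=\lceil L/\epsilon\rceil,\qquad D=9q,$$
and let $N+1$ be the number of $\ell$-clusters. A pair of terminals is {\em short} if its
distance is at most $\ell$.

\begin{definition}[local problem]
For a nonempty set $A$ of blobs, let $c(A)$ be the optimum of {\sf ST-MSP} on the terminals
of these blobs. Let $\cal E$ consist of the sets $A$ such that $c(A)\le D$ and some terminal
is within distance $D+1$ of every blob in $A$.
For ${\cal F}\subseteq{\cal E}$, let $\kappa({\cal F})$ be the number of components of the
hypergraph on all blobs with hyperedge set $\cal F$. Let
$$\psi({\cal F})=\sum_{A\in{\cal F}}c(A)+\ell\,(\kappa({\cal F})-1),\qquad
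\psi^*=\min_{{\cal F}\subseteq{\cal E}}\psi({\cal F}).$$
\end{definition}

\begin{definition}[global problem]
A {\em connector} is a set $S'$ of points such that $U[R\cup S']$ becomes connected when all
short pairs are added as edges. Let $g$ be the minimum size of a connector.
\end{definition}

The following three lemmas are proved in Sections \ref{s:split}--\ref{s:global}.

\begin{lemma}\label{l:split}
For some $L\le\lceil e^{1/\epsilon}\rceil$ we have $\psi^*+g\le(1+21\epsilon)\opt$ and
$\ell N\le18\epsilon\,\opt$.
\end{lemma}

\begin{lemma}\label{l:local}
Given $\cal E$ and $c$, a family ${\cal F}\subseteq{\cal E}$ with
$\psi({\cal F})\le\psi^*+\epsilon m$ can be found in time $2^{{\rm poly}(D)}$ times a fixed
polynomial.
\end{lemma}

\begin{lemma}\label{l:global}
A connector of size $(1+O(\epsilon))g+O(\ell N)$ can be found in time
$2^{{\rm poly}(1/\epsilon)}$ times a fixed polynomial.
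\end{lemma}

\frm{{\bf Approximation Scheme}\\
For each $L=1,\ldots,\lceil e^{1/\epsilon}\rceil$ build a solution as follows, and return
the smallest.\\
1. Find $\cal F$ by Lemma~\ref{l:local}, and place an optimal solution for each $A\in\cal F$.\\
2. Add the connector of Lemma~\ref{l:global}.\\
3. While some short pair is disconnected, connect it by beads.}

The result is feasible by the definition of a connector. After Step 1 the terminals lie in
at most $\kappa({\cal F})$ components, so Step 3 uses at most $\ell(\kappa({\cal F})-1)$
points. Thus Steps 1 and 3 together use at most $\psi({\cal F})$ points.
For the value of $L$ in Lemma~\ref{l:split}, the total is at most
$$\psi^*+9\epsilon\,\opt+(1+O(\epsilon))g+O(\ell N)\le(1+O(\epsilon))\opt .$$

It remains to compute $\cal E$, $c$, and the solutions used in Step 1.
By (A) there are at most $n2^{(2D+3)^2}$ candidate sets $A$. To test whether $c(A)\le j$,
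where $j\le D$, we guess the edges among $j$ unknown points, and for each point one terminal
neighbor in each of the at most $9$ blobs adjacent to it. We check connectivity and solve
the resulting constant size system. This takes polynomial time for fixed $\epsilon$.

In the Euclidean plane we use instead the algorithm of Bandyapadhyay et al.\ \cite{BLLSX}.
With $j^{O(j)}n^{O(1)}$ operations it finds a tree spanning given terminals, with at most
$j$ Steiner points, whose longest edge is as short as possible. That edge has length at most
$1$ exactly when $c(A)\le j$. Since $D=2^{O(1/\epsilon)}$, rescaling $\epsilon$ gives
Theorem~\ref{t:ptas}.

\subsection{Proof of Lemma~\ref{l:split}}\label{s:split}

Let $S$ be an optimal solution, so the points of $R\cup S$ are distinct. Let $T$ be a minimum
length spanning tree of $R\cup S$. Its edges have length at most $1$.

We recall why its degrees are at most $9$. Place a node at the origin, and let $a,b$ be two
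of its neighbors with $\|a\|\le\|b\|$. Minimality gives $\|a-b\|\ge\|b\|$, so by convexity
$\|ta-b\|\ge\|b\|$ for all $t\ge1$. Taking $t=\|b\|/\|a\|$ shows that $a/\|a\|$ and
$b/\|b\|$ are at distance at least $1$, and (A) applies.

For a node $v$, let $\pi(v)$ be a terminal that is the fewest edges away from $v$ in $T$, and
call this number of edges the {\em depth} of $v$. Let $S_j$ be the set of nodes of depth $j$.
Since $\sum_{j\ge1}|S_j|=\opt$ and $\sum_{j\le\lceil e^{1/\epsilon}\rceil}1/j>1/\epsilon$,
there is $1\le L\le\lceil e^{1/\epsilon}\rceil$ with
$$L|S_L|\le\epsilon\,\opt .$$
Let $S^-$ be the set of points of $S$ of depth less than $L$, let $S^+=S\setminus S^-$, and
let $T^-=T[R\cup S^-]$.

\medskip\noindent{\em The bound on $N$.}
Either $T^-=T$, or every component of $T^-$ has a neighbor in $S_L$. So $T^-$ has at most
$1+9|S_L|$ components. Also,
\begin{equation}\label{e:short}
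d(\pi(u),\pi(v))\le(L-1)+1+L=\ell\qquad\text{for every edge $uv$ of $T$ with $u\in T^-$.}
\end{equation}
Hence the terminals of a component of $T^-$ lie in one $\ell$-cluster. This gives
$N\le9|S_L|$ and $\ell N\le18\epsilon\,\opt$.

\medskip\noindent{\em The global problem.}
Let $S'$ consist of $S^+$ and of the inner nodes of the paths in $T$ from $v$ to $\pi(v)$,
for $v\in S_L$. Map each node $v$ of $T^-$ to $\pi(v)$, and each node of $S^+$ to itself.
By (\ref{e:short}), the images of the two ends of any edge of $T$ are connected in
$U[R\cup S']$ with the short pairs added. So $S'$ is a connector, and
$g\le|S^+|+\epsilon\,\opt$.

\medskip\noindent{\em The local problem.}
Root each tree of the forest $T[S^-]$. While some non-root node has at least $q$ nodes in its
subtree, delete the parent edge of a lowest such node. This deletes at most $\opt/q$ edges
and leaves pieces with at most $1+9(q-1)\le D$ nodes.

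For a piece $C$, let $A(C)$ be the set of blobs adjacent to $C$ in $T$, and suppose that it
is nonempty. Then $c(A(C))\le|C|$, and any two terminals adjacent to $C$ are within distance
$D+1$. So $A(C)\in\cal E$. Let $\cal F$ be the family of these sets. Terminals that are still
connected in $T^-$ after the deletions have their blobs connected by $\cal F$. Therefore
$\kappa({\cal F})-1\le9|S_L|+\opt/q$, and
$$\psi^*\le|S^-|+2L\,(9|S_L|+\opt/q)\le|S^-|+20\epsilon\,\opt .$$
Adding the bound on $g$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{l:local}}\label{s:local}

A blob can be long and winding, so we look for a separator made of blobs rather than for a
geometric one. Let $\rho=2D+2$, and let $\Gamma$ be the graph on the blobs that joins two of
them if their distance is at most $\rho$. Every member of $\cal E$ is a clique of $\Gamma$.
We first show that $\Gamma$ is sparse, by the sampling method of Clarkson and Shor \cite{CS}.

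\begin{lemma}\label{l:sparse}
Any $s$ blobs induce at most $12\mu s$ edges of $\Gamma$, where $\mu=(4\rho+1)^2$.
\end{lemma}
\begin{proof}
Let $E$ be the induced edge set. For $e\in E$ fix a segment $a_eb_e$ of length at most $\rho$
between terminals of its two blobs. Sample each of the $s$ blobs independently with
probability $1/\mu$. Keep $e$ if its two blobs are sampled and no other sampled blob meets
the ball of radius $2\rho$ around $a_e$. By (A), this has probability at least
$\mu^{-2}(1-1/\mu)^\mu\ge\mu^{-2}/4$.

The segment of a kept edge $e$ meets neither the drawing of a third sampled blob nor the
segment of another kept edge. In either case a third sampled blob would have a terminal
within distance $2\rho$ of $a_e$. Shorten each kept segment so that it joins the drawings of
its two blobs and its interior avoids them. The drawings are connected, and disjoint by (B).
Contracting them shows that the kept edges form a simple planar graph on the sampled blobs.
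Euler's bound gives, in expectation, $|E|\mu^{-2}/4\le3s/\mu$. \qed
\end{proof}

\begin{lemma}\label{l:sep}
For any $b\ge1$, one can find in polynomial time a set $X$ of $O(\rho\,m/b^{1/3})$ blobs such
that every component of $\Gamma-X$ has at most $b$ nodes.
\end{lemma}
\begin{proof}
A $\beta$-separator of an $s$-node graph is a node set whose removal leaves components of at
most $\beta s$ nodes. Matou\v{s}ek \cite{Mat} proved that an intersection graph of curves in
the plane with $k\ge2$ edges has a $2/3$-separator of size $O(\sqrt k\log k)$.
The algorithm of Leighton and Rao \cite{LR} finds in polynomial time a $\beta$-separator, for
an absolute constant $\beta<1$, whose size is $O(\log s)$ times that of a smallest
$2/3$-separator.

The $\rho/2$-neighborhoods of the blobs are path-connected, and $\Gamma$ is their
intersection graph. Replace each neighborhood by a curve inside it that visits a fixed point
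of each of its nonempty intersections with the others. This shows that $\Gamma$ is an
intersection graph of curves. By Lemma~\ref{l:sparse}, in any induced subgraph with $s$ nodes
we can thus find a $\beta$-separator of size $O(\rho\sqrt s\log^2s)=O(\rho s^{2/3})$.

As in \cite{LT}, remove such separators recursively from the components with more than $b$
nodes. Splitting a component of size $s$ is paid for by charging $O(\rho s^{-1/3})$ to each
of its nodes. The sizes at which a given node is charged decrease geometrically and exceed
$b$, so its total charge is $O(\rho b^{-1/3})$. \qed
\end{proof}

Choose $b=O((\rho\ell/\epsilon)^3)={\rm poly}(D)$ so that $\ell|X|\le\epsilon m$.
Let $\kappa_X({\cal F})$ count the components of the hypergraph that contain no blob of $X$.
Since $\kappa_X\le\kappa\le\kappa_X+|X|$, any $\cal F$ that minimizes
\begin{equation}\label{e:relaxed}
\sum_{A\in{\cal F}}c(A)+\ell\,\kappa_X({\cal F})
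\end{equation}
satisfies $\psi({\cal F})\le\psi^*+\ell|X|\le\psi^*+\epsilon m$.

We can minimize (\ref{e:relaxed}) exactly. Hyperedges inside $X$ are useless. Any other
hyperedge is a clique of $\Gamma$, so it meets exactly one component $W$ of $\Gamma-X$.
Each component counted by $\kappa_X$ lies in one such $W$, and those in $W$ are determined by
the chosen hyperedges that meet $W$. So (\ref{e:relaxed}) is a sum of independent terms, one
for each $W$.

The effect of a hyperedge $A$ on the count in $W$ depends only on $A\cap W$ and on whether
$A$ meets $X$. Keep a cheapest hyperedge of each of these at most $2^{b+1}$ types. With $X$
shrunk to a single node, the hypergraph for $W$ has at most $b+1$ nodes, so at most $b$
hyperedges are needed. We try all $2^{O(b^2)}$ choices. This proves Lemma~\ref{l:local}. \qed

\subsection{Proof of Lemma~\ref{l:global}}\label{s:global}

If $N=0$, return the empty set. Otherwise we replace the number of points by length. As in
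\cite{BRT}, the resulting error is proportional to the number of objects to be connected.
We use the theorem of Borradaile, Klein, and Mathieu \cite{BKM}: {\sf Steiner Tree} in planar
graphs with nonnegative edge weights admits ratio $1+\epsilon$, in time
$2^{{\rm poly}(1/\epsilon)}$ times a fixed polynomial.

Consider a tree with $N+1$ marked nodes. To {\em reduce} it, repeatedly delete unmarked
leaves, and then suppress the unmarked nodes of degree $2$. The result has fewer than $2N$
edges and fewer than $N$ unmarked nodes, which we call {\em branch points}.

Take a minimum connector $S'$. In $U[R\cup S']$ shrink each $\ell$-cluster to a marked node,
take a spanning tree, and reduce it. Straighten the path behind each remaining edge. We get
at most $2N$ segments, with ends at terminals and branch points, which together with the
short pairs connect $R$. Their total length is at most $g+2N$.

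Guess a power of two $\Lambda$ with $g+2N\le\Lambda<2(g+2N)$. The number of guesses is
polynomial in the input length, and we keep the best outcome. Let $P$ consist of $R$ and of
$O(n^3/\epsilon^2)$ rational grid points, chosen so that every point within distance
$\Lambda$ of a terminal is within distance $\epsilon\Lambda/n$ of $P$. Every branch point is
within distance $\Lambda$ of a terminal. So moving the branch points to $P$ adds at most
$4N\epsilon\Lambda/n\le8\epsilon(g+2N)$ to the length.

Draw all segments between points of $P$, and subdivide them at the points of $P$ and at the
crossings. This is a plane graph of polynomial size. Give weight $0$ to the edges that lie in
the drawing of an $\ell$-cluster. Give every other edge its length, rounded up to a rational
by a factor of at most $1+\epsilon$. By \cite{BKM} we find in this graph a tree that contains
$R$ and has weight
$$w\le(1+\epsilon)^2(1+8\epsilon)(g+2N).$$

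By (B) the $N+1$ drawings are disjoint. Shrink each to a marked node, take a spanning tree of
the image of our tree, and reduce it. The remaining edges stand for fewer than $2N$ paths of
total length at most $w$. Each end of a path is a branch point or lies in a drawing. In the
latter case move it, by at most $\ell/2$, to a terminal of that cluster. Straighten the paths,
put a point at every branch point, and put beads on the segments. This is a connector of size
at most $w+2N\ell+N=(1+O(\epsilon))g+O(\ell N)$. \qed

\section{Proof of Theorem~\ref{t:log}}\label{s:log}

The algorithm first adds single points greedily, and then finishes with beads. This plan
goes back to the connected dominating set algorithm of Guha and Khuller \cite{GK}. Our task
is to find a potential that controls both phases when requirements $2$ are present.

A {\em hub} on a set $A\subseteq R$ that lies in a unit ball is a new node at the center of
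the ball, joined to the terminals in $A$. Throughout, $G$ denotes $U[R]$ with some hubs added.
The {\em elements} of a graph are its edges and its nodes outside $R\setminus B$.
A {\em failure} for a pair $u,v\in R$ is a set $Y$ of fewer than $r_{uv}$ elements with
$u,v\notin Y$; thus $|Y|\le1$. By Menger's Theorem, a graph satisfies the requirements, or is
{\em feasible}, if and only if no pair is separated by one of its failures.
Fix an optimal solution $S$, regarded as disjoint from the hubs. The graph
$G^+=G\cup U[R\cup S]$ is feasible.

\begin{definition}
If a failure $Y$ for $u,v$ separates them in $G$, then the node set of the component of $u$
in $G-Y$ is a {\em pocket}. A component $K$ of $G$ is {\em split} if it contains two disjoint
pockets. Let $f(K)$ be the largest $r_{uv}$ with $u\in K$ and $v\notin K$, or $0$ if there is
no such pair. The {\em targets} of $K$ are:
\begin{itemize}
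\item $K$ itself, with weight $f(K)$, if $f(K)>0$;
\item the inclusion-minimal pockets in $K$, each with weight $1$, if $K$ is split.
\end{itemize}
Let $\phi(K)$ be their total weight, and let $\phi(G)=\sum_K\phi(K)$.
\end{definition}

The next two lemmas are proved in Sections \ref{s:greedy} and \ref{s:finish}.

\begin{lemma}\label{l:greedy}
We have $\phi(G)\le3\Delta\,\opt$. If $\phi(G)>0$, then adding some hub on at most $3\Delta$
terminals gives a graph $G'$ with $\phi(G')\le(1-1/\opt)\phi(G)+3$.
\end{lemma}

\begin{lemma}\label{l:finish}
One can make $G$ feasible in polynomial time by adding at most $8\,\opt+4\phi(G)$ beads.
\end{lemma}

\frm{{\bf Hub Algorithm}\\
1. Start with $G_0=U[R]$. While some hub on at most $3\Delta$ terminals decreases $\phi$,
add one that decreases it most. Let $G_i$ be the graph after $i$ steps.\\
2. Apply Lemma~\ref{l:finish} to every $G_i$, and return the smallest solution.}

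The running time is polynomial, since $\Delta$ is a constant and $\phi(G_0)\le3|R|$.
By Lemma~\ref{l:greedy},
$$\phi(G_i)-3\,\opt\le3\Delta\,\opt\cdot e^{-i/\opt},$$
and the last graph has $\phi\le3\,\opt$. Hence some $i\le\lceil\opt\cdot\ln(12\Delta)\rceil$
has $\phi(G_i)\le\frac{13}{4}\opt$. The solution built from this $G_i$ has size at most
$$\opt\cdot\ln(12\Delta)+1+8\,\opt+13\,\opt\le(\ln\Delta+25)\opt .$$
The sharper bound for {\sf SF-MSP} is derived in Section~\ref{s:forest}.
Both lemmas rely on the following description of pockets.

\begin{lemma}\label{l:pockets}
Let $K$ be a component of $G$.
\begin{itemize}
\item[{\rm(i)}] If $K$ is split, then its minimal pockets are pairwise disjoint, and each is
adjacent to at most one other.
\item[{\rm(ii)}] If $K$ is not split and contains a pocket other than $K$, then $f(K)=2$.
\item[{\rm(iii)}] Some set of at most $\phi(K)$ nodes meets every pocket in $K$.
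\end{itemize}
\end{lemma}
\begin{proof}
A pocket $X\subsetneq K$ is a component of $K-x$ for a single element $x$, so it has exactly
one neighbor $z(X)$ outside $X$. It follows that $K\setminus X$ is connected, and that every
connected set meeting both $X$ and $K\setminus X$ contains $z(X)$.

(i) Suppose that distinct minimal pockets $X_1,X_2$ intersect. Then $z(X_1)\in X_2$ and
$z(X_2)\in X_1$. The connected set $K\setminus X_1$ meets $X_2$ and avoids $z(X_2)$, so it is
a subset of $X_2$, and a proper one. By the minimality of $X_2$, every pocket in $K$ meets
$X_1$. By the minimality of $X_1$, every pocket in $K$ other than $X_1$ then contains
$z(X_1)$. So any two pockets in $K$ intersect, a contradiction. The second claim follows from
the uniqueness of $z(X)$.

(ii) Such a pocket is the component of some $u$ in $G-x$, where $r_{uv}=2$. If $v\in K$, then
the component of $v$ is a pocket in $K$ disjoint from it. Hence $v\notin K$.

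(iii) If $K$ is split, take a node in each minimal pocket. If $K$ is not split and
$f(K)\le1$, use (ii) and the fact that $K$ is a pocket only if $f(K)>0$. Otherwise choose
$u\in K$ and $v\notin K$ with $r_{uv}=2$. Consider a pocket that avoids $u$ and is a component
of $K-x$. If $x\ne u$, then the component of $u$ in $K-x$ is a pocket disjoint from it, which
is impossible. So the pockets in $K$ that avoid $u$ are components of $K-u$. There is at most
one of them, as $K$ is not split. Take $u$ and, if this pocket exists, one of its nodes. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{l:greedy}}\label{s:greedy}

Say that a point {\em sees} a target if it is within distance $1$ of a terminal of the target.
A target $X$ of weight $w$ is the component of some $u$ in $G-Y$, where $Y$ is a failure for
$u,v$, $v\notin X$, and $r_{uv}-|Y|=w$. The set $Y$, together with the points of $S$ that see
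$X$, separates $u$ from $v$ in $G^+$. So at least $w$ points of $S$ see $X$.

Terminals that are not adjacent in $G$ are more than $1$ apart. So a point sees at most
$\Delta$ components. By Lemma~\ref{l:pockets}(i), at least half of the other targets that it
sees can be chosen pairwise nonadjacent, so there are at most $2\Delta$ of those. Thus
$\phi(G)\le3\Delta\,\opt$.

Some point of $S$ sees at least $\phi(G)/\opt$ targets. Choose in each a terminal within
distance $1$ of this point, and let $A$ be the set of chosen terminals; $|A|\le3\Delta$.
Obtain $G'$ by adding a hub $h$ on $A$. The components $K_1,\ldots,K_t$ that meet $A$ merge
into a component $K'$, and the other components keep their targets and weights.
Let $j_i$ be the number of targets of $K_i$ that meet $A$, so $\sum_ij_i\ge\phi(G)/\opt$.
It suffices to prove that
$$\phi(K')\le3+\sum_i(\phi(K_i)-j_i).$$

The set $K'$ itself has weight at most $2$. Its other targets are pairwise disjoint, so at
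most one of them contains $h$. Each remaining target $X$ is a component of $G'-Y$ for a
failure $Y$, and avoids $h$. So it lies in one $K_i$ and is a pocket of $G$ too. We claim
that $K_i$ contains at most $\phi(K_i)-j_i$ such sets $X$.

Suppose that one of them meets $A$. Then $Y$ consists of $h$ or of an edge at $h$, so $X=K_i$
and $f(K_i)=2$. In this case $X$ is the only such set in $K_i$, and $\phi(K_i)-j_i\ge1$.

Suppose that none of them meets $A$. If $K_i$ is split, each of them contains its own minimal
pocket of $G$, which misses $A$ and so contributes $1$ to $\phi(K_i)-j_i$. If $K_i$ is not
split, there is at most one such set. If it exists, it differs from $K_i$, so
$\phi(K_i)-j_i=1$ by Lemma~\ref{l:pockets}(ii). This proves the claim and the lemma. \qed

\subsection{Proof of Lemma~\ref{l:finish}}\label{s:finish}

We first show that the points of $S$ need few edges once $\phi$ is small.

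\begin{lemma}\label{l:cert}
Let $S,P$ be disjoint node sets of a graph $H$, and let $Z=S\cup P$. Then $H$ has a subgraph
$H'$ containing $Z$, with $\sum_{s\in S}\deg_{H'}(s)\le4|S|+2|P|$, such that the following
holds. For any set $Y$ of at most one node or edge, nodes of $Z$ that are connected in $H-Y$
are connected in $H'-Y$.
\end{lemma}
\begin{proof}
We may treat the components of $H$ separately, so let $H$ be connected and $|Z|\ge2$.
Consider the tree whose vertices are the nodes and the blocks of $H$, each block being joined
to the nodes it contains. Let $\cal T$ be its minimal subtree containing $Z$. For a block $F$
in $\cal T$, let $Z_F$ be the set of its neighbors in $\cal T$. Then $|Z_F|\ge2$ and
$Z\cap F\subseteq Z_F$.

If $F$ is a bridge, let $F'=F$. Otherwise start with a cycle in $F$ through two nodes of
$Z_F$. While some $z\in Z_F$ is missing, add two paths in $F$ from $z$ to the current subgraph
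that share only $z$. The resulting graph $F'$ is $2$-connected. A node has degree $2$ when it
first appears, and each of the at most $|Z_F|-2$ additions raises the degree sum of the older
nodes by $2$. So in both cases the degrees in $F'$ of the nodes of $S$ sum to at most
$2|S\cap F|+2(|Z_F|-2)$. For the union $H'$ of the graphs $F'$ we get
$$\sum_{s\in S}\deg_{H'}(s)\le4|S|+2\Big(\sum_{s\in S}(\deg_{\cal T}(s)-2)
+\sum_F(\deg_{\cal T}(F)-2)\Big)\le4|S|+2|P| .$$
The last step holds since $\deg_{\cal T}-2$ sums to $-2$ over $\cal T$, and every leaf outside
$S$ is in $P$.

Let $z_0,F_1,z_1,\ldots,F_k,z_k$ be the path in $\cal T$ between two nodes of $Z$ that are
connected in $H-Y$. Each $z_i$, and each $F_i$ that is a bridge, lies on every $z_0z_k$-path
in $H$, and so is not in $Y$. The other graphs $F_i'$ are $2$-connected. Hence $z_0,z_k$ are
connected in $H'-Y$. \qed
\end{proof}

By Lemma~\ref{l:pockets}(iii), some set $P$ of at most $\phi(G)$ nodes of $G$ meets all
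pockets. Apply Lemma~\ref{l:cert} to $H=G^+$, and let $J=G\cup H'$.
We claim that $J$ is feasible. Let $Y$ be a failure for $u,v$. If $u,v$ are not connected in
$G-Y$, then their components in $G-Y$ are pockets, and contain nodes $p,p'\in P$. These nodes
are connected in $G^+-Y$, since $u,v$ are. So they are connected in $H'-Y$, and the claim
follows.

A {\em link} between distinct terminals $a,b$ is a new edge of cost
$\max\{1,\lceil d(a,b)\rceil-1\}$, realized by a path with that many beads of its own.
We replace $S$ by links, using the tree traversal of \cite{KKS,CN}. For each component $C$ of
$J[S]$ with at least two terminal neighbors, take a spanning tree of $C$ and attach each of
these neighbors as a leaf, by an edge of $J$. Walk around this tree, and join consecutive
terminals by links. This gives a cycle of links on the neighbors of $C$, possibly of length
$2$. A link costs at most the number of visits to $S$ between its ends. So all the cycles
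together cost at most
\begin{equation}\label{e:cycles}
\sum_{s\in S}\deg_{H'}(s)\le4\,\opt+2\phi(G).
\end{equation}
The union of $G$ and the cycles is feasible. Indeed, given a failure $Y$ for $u,v$, take a
$uv$-path in $J-Y$ (in $J$, if $Y$ is a link). Each of its passages through a component $C$
can be rerouted along the cycle of $C$, which remains connected without $Y$.

It remains to find a cheap set of links. Give cost $0$ to the edges of $G$, and offer two
parallel links between every two terminals; more copies are never needed.
Fleischer, Jain, and Williamson \cite{FJW} gave ratio $2$ for finding a minimum cost subgraph
with node-connectivity requirements in $\{0,1,2\}$. To apply this, subdivide every edge and
put its cost on one half. Then replace each $v\in R\setminus B$ by a zero cost clique,
consisting of $v$ and of a separate new endpoint for each edge at $v$. Deleting a new node
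amounts to deleting an original edge, and deleting such a $v$ does not affect the other nodes.
So the feasible link sets are unchanged. By (\ref{e:cycles}) we obtain links of total cost at
most $8\,\opt+4\phi(G)$, which proves Lemma~\ref{l:finish}. \qed

\subsection{The case of {\sf SF-MSP}}\label{s:forest}

Here all failures are empty, and the targets are the components $K$ with $f(K)=1$. A point
sees at most $\Delta$ targets, and a merged component has weight at most $1$. So the bounds of
Lemma~\ref{l:greedy} become $\phi(G)\le\Delta\,\opt$ and $\phi(G')\le(1-1/\opt)\phi(G)+1$.
Hence some $i\le\lceil\opt\cdot\ln(\Delta-1)\rceil$ has $\phi(G_i)\le2\,\opt$.

For $G=G_i$, take as $H'$ a minimal forest in $G^+$ that preserves connectivity among the
nodes of $S\cup P$. Its leaves are in $S\cup P$, so
$\sum_{s\in S}\deg_{H'}(s)\le2|S|+|P|-2\le4\,\opt-2$, and this bounds the cost of the cycles.
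Every cut that separates a pair with requirement $1$ contains an edge of $G$ or two links of a
cycle. So value $1$ on $G$ and $1/2$ on each cycle is a solution to the cut relaxation of
{\sf Steiner Forest}, of cost at most $2\,\opt-1$. We finish with the algorithm of Goemans and
Williamson \cite{GW}, which pays at most twice the optimum of this relaxation. The total is at
most $i+4\,\opt-2\le(\ln(\Delta-1)+4)\opt$, and Theorem~\ref{t:log} follows.

\section{Proof of Theorem~\ref{t:hard}}\label{s:hard}

Let $M=\mathbb{R}^\nu$ with $\nu\ge3$ and an arbitrary norm. We represent each element of a
{\sf Set Cover} instance by a long connected chain of terminals. Wiring constructions are
common in geometric hardness proofs; see \cite{EFMPS,KM,Bar} for related problems. What we
need here is to bring $\Delta$ wires within reach of one point, whatever the norm.

\begin{lemma}\label{l:rays}
We have $\Delta\ge4$. There are rational vectors $u_1,\ldots,u_\Delta$ in the unit ball such
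that $\|su_i-tu_j\|>1$ whenever $i\ne j$ and $s,t\ge1$.
\end{lemma}
\begin{proof}
By continuity there are unit vectors $u,v$ with $\|u+v\|=\|u-v\|$, and this common value is at
least $1$. If it exceeds $1$, the points $\pm u,\pm v$ show that $\Delta\ge4$. If it equals
$1$, the points $\pm u\pm v$ do.

Take $\Delta$ points of the unit ball with pairwise distances above $1$. Shrinking them
slightly and perturbing them makes them rational. The function $h(t)=\|u_i-tu_j\|$ is convex
and $h(0)\le1<h(1)$, so $h(t)>1$ for $t\ge1$. For $1\le s\le t$ we get
$\|su_i-tu_j\|=s\,h(t/s)>1$, and the case $t\le s$ is symmetric. \qed
\end{proof}

Let $A_1,\ldots,A_k$ be sets of size at most $\Delta-1$ that cover a nonempty universe.
Add a new element $0$ to all of them; this does not change the covers.

\medskip\noindent{\em The wires.}
Let $Q$ be a common denominator of the coordinates of the vectors $u_j$. For each $A_i$ draw
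a {\em star} with an integer center $c_i$. It has one {\em spoke} $[c_i,c_i+Qu_j]$ for each
$x\in A_i$, with different indices $j$ for different elements. The far end of the spoke is a
{\em port} of $x$. Put the centers on a line, at a constant spacing that makes the stars
disjoint. By Lemma~\ref{l:rays}, two spokes of a star meet only at its center.

For each element $x$ in turn, choose an integer point $w_x$ outside the affine hull of every
set of at most three centers, ports, and earlier points $w_y$. Join $w_x$ by segments to all
ports of $x$. There are polynomially many such hulls, and each contains at most $a^2$ points
of $\{1,\ldots,a\}^\nu$. As $\nu\ge3$, we can find $w_x$ with polynomially bounded coordinates.

By the choice of $w_x$, a new segment $[p,w_x]$ can meet an earlier segment only in $p$.
The port $p$ lies on no spoke but its own. It lies on no earlier segment $[p',w_y]$, by the
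choice of $w_y$. Consequently, segments of different elements are disjoint, unless they are
spokes of the same star.

Disjoint segments with integer ends in a box of side $a$ are at distance $\Omega(a^{-2})$.
Indeed, their squared Euclidean distance is a positive ratio of integer Gram determinants,
with denominator $O(a^4)$. So we can scale the picture by a polynomially bounded integer to
make disjoint segments more than $k+1$ apart.

After scaling, remove the part $\{c_i+tu_j:0\le t<1\}$ of every spoke. On the remaining
segments of $x$ place a set $R_x$ of polynomially many rational terminals, including all ends,
with spacing at most $1$. Each $U[R_x]$ is connected. Terminals of different elements are more
than $k+1$ apart unless they lie on spokes of one star, and even then they are more than $1$
apart, by Lemma~\ref{l:rays}. So the sets $R_x$ are the components of $U[R]$.

\medskip\noindent{\em Correctness.}
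The center $c_i$ is adjacent to $R_x$ for every $x\in A_i$, including $x=0$. So the centers of
a cover form a feasible solution.

Conversely, let $S$ be feasible. We find a cover of size at most $|S|$. If $|S|>k$, take all
the sets. Otherwise consider a component $C$ of $U[S]$ that is adjacent to at least two sets
$R_x$. Its terminal neighbors are pairwise within distance $k+1$, so any two of them that
belong to different elements lie on one star. Hence all of them lie on the star of a single
set $A_{i(C)}$. Every $R_x$ is adjacent to some such $C$, so the sets $A_{i(C)}$ form a cover
of size at most $|S|$.

Thus the reduction preserves approximation ratios. Trevisan \cite{Tre} showed that
{\sf Set Cover} with sets of size at most $b$ is NP-hard to approximate within
$\ln b-O(\ln\ln b)$. The case $b=3$ includes {\sf Vertex Cover} in cubic graphs, for which any
ratio below $100/99$ is NP-hard \cite{CC}. Since $\Delta-1\ge3$, Theorem~\ref{t:hard} follows.

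\section{Conclusions}

Assuming P$\ne$NP and an effective norm, {\sf ST-MSP} has a PTAS in dimension $2$ and in no
higher dimension. From dimension $3$ on, the best polynomial time ratio for each of
{\sf ST-MSP}, {\sf SF-MSP}, and {\sf $\{0,1,2\}$-SN-MSP} lies between
$\ln\Delta-O(\ln\ln\Delta)$ and $\ln\Delta+O(1)$. The additive gap comes from the bound that
we use for {\sf Set Cover} with bounded set size.
Theorem~\ref{t:log} beats ratio $\Delta$ when $\Delta\ge6$ for forests, and when
$\Delta\ge29$ for requirements in $\{0,1,2\}$. It gives no improvement in the plane, and we
leave open whether these two problems have a PTAS there.

\end{document}
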